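# Model Reference Control from Noisy Input-Output Data Is a Convex Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In model reference control from noisy data, one controller must stabilize every system consistent with the data and keep each closed loop near a reference model. We prove that this problem is exactly convex whenever the tolerated tracking error does not exceed the response of the model. The result covers multivariable systems with as many references as inputs, arbitrary noise models, and arbitrary linear constraints on the controller. It uses no common Lyapunov function. The optimal controller is a rescaled solution of a minimax linear regression, and for quadratic noise bounds it can be approximated in polynomial time. For every relative tolerance above the threshold, the problem is NP-hard.

**Index Terms.** Data-driven control, model reference control, data informativity, robust performance, convex optimization.

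## I. Introduction

Model reference control (MRC) specifies performance through a model that the closed loop should imitate [1]. If the system is known only through noisy data, the natural goal is to stabilize all systems that explain the data and to minimize the worst tracking error among them. This is a robust performance problem. Such problems are generally nonconvex, and with a structured controller even stabilization is NP-hard [2].

Existing designs therefore change the problem or solve it locally. Virtual reference tuning [3] minimizes a convex surrogate, and stability is enforced by separate sufficient conditions [4], [5]. Frequency-domain methods convexify around an initial controller [6], [7], or construct bounds frequency by frequency [8]. Exact convex descriptions are known for special uncertainty structures, such as rank-one perturbations [9].

Within the informativity framework [10], Wang, Baldi and van Waarde [11] obtained necessary and sufficient conditions for MRC from input-state data. They bound the distance between the closed-loop matrices and those of the model. Since this does not imply stability, they also require every matrix within that distance to be Schur. They leave input-output data as an open direction, and the adaptive versions [12], [13] also measure the state. For noisy input-output data, the exact conditions of [14] concern stabilization with a common Lyapunov function. For per-sample noise bounds, [15] notes that only sufficient conditions are available.

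This paper treats the tracking error itself, for input-output data. Its contributions are as follows.

- The controllers that stabilize and approximately match all consistent systems form a convex set, whatever the set of consistent systems is (Theorem 1). Stability reduces to an integer that does not depend on the controller.
- The optimal relative tracking error equals the value of a minimax linear regression (Theorem 2). Controllers of degree $n$ come within $O(1/n)$ of the best linear controller (Theorem 3).
- For noise satisfying a quadratic matrix inequality (QMI), we give an exact condition on the data and a polynomial-time design (Theorems 4 and 5).
- The threshold is sharp: every relative tolerance above one gives an NP-hard problem (Theorem 6).

We view the controller as a map from inputs and outputs to the reference. This idea comes from unfalsified control [16], where it is known to give convex constraints along a recorded trajectory [17], [18]. Winding numbers are used in [6] to carry stability over from an initial controller. What is new here, to our knowledge, is that the convex description is lossless for stability and performance of an arbitrary family of systems, with no initial controller. Unlike [11], we require as many references as inputs.

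Section II collects preliminaries. Section III proves the main theorem, Section IV studies optimal matching, and Section V treats computation. Sections VI and VII contain an example and conclusions.

## II. Preliminaries

### A. Notations

The Euclidean and spectral norms are $|\cdot|$ and $\|\cdot\|$. The conjugate transpose and pseudo-inverse of $A$ are $A^*$ and $A^\dagger$. Transfer matrices are written in the backward shift $\lambda$, and $\mathbb T$ is the unit circle. The ring $\mathcal R$ consists of the real rational functions without poles in $|\lambda|\le1$, that is, the causal and stable ones.

If a continuous square matrix function $\Xi$ is invertible on $\mathbb T$, then $\operatorname{wn}(\Xi)$ is the winding number of $\det\Xi$. It is additive under products and invariant under homotopies through such functions. If $\Xi$ has entries in $\mathcal R$, it counts the zeros of $\det \Xi$ in $|\lambda|<1$.

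### B. Two algorithmic results

**Lemma 1** ([19, Thm. 1.2]). Let $g_1,\dots,g_\nu$ be polynomials of degree at most two in any number of variables, and let $\pi$ be a polynomial in $\nu$ variables, all with rational coefficients. For fixed $\nu$ and $\deg\pi$, one can decide in polynomial time whether $\pi(g_1,\dots,g_\nu)$ has a real zero.

**Lemma 2** ([20, Thm. 4.3.13], applied to a ball). Let a convex function $f:\mathbb R^d\to\mathbb R$ be given by an oracle that evaluates it at rational points to any requested accuracy. For rational $\rho\ge1$ and $\varepsilon\in(0,1)$, a rational $\theta$ with $f(\theta)\le\min_{|\theta'|\le\rho}f(\theta')+\varepsilon$ can be computed in oracle-polynomial time.

## III. Data Informativity for MRC with Input-Output Data

Consider the system
$$y(t)=\Theta_{\rm s}\varphi(t)+w(t),\qquad \varphi(t)=\operatorname{col}\big(\xi(t-1),\dots,\xi(t-\ell)\big),\tag{1}$$
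where $\xi=\operatorname{col}(y,u)$, $y(t)\in\mathbb R^p$ and $u(t)\in\mathbb R^m$. The matrix $\Theta_{\rm s}$ and the noise $w$ are unknown. Let
$$Y=[\,y(0)\ \cdots\ y(T-1)\,],\qquad H=[\,\varphi(0)\ \cdots\ \varphi(T-1)\,].$$
If the matrix of noise samples lies in a known set $\mathcal N$, the consistent systems are
$$\Sigma=\{\Theta\mid Y-\Theta H\in\mathcal N\}.$$
Until Section V we do not use this form of $\Sigma$. It may be any nonempty set, so it can also encode measurement noise or prior knowledge.

Put $E=[\,I_p\ \ 0\,]$ and $\Psi(\lambda)=\operatorname{col}(\lambda I,\dots,\lambda^\ell I)$. The system $\Theta$ then reads $R_\Theta\xi=w$, where
$$R_\Theta(\lambda)=E-\Theta\Psi(\lambda).$$
The reference model is $y_{\rm m}=Mr$, where $M\in\mathcal R^{p\times m}$ has full column rank on $\mathbb T$. A controller is an equation
$$F\xi=Zr,\qquad F\in\mathcal R^{m\times(p+m)},\quad Z\in\mathcal R^{m\times m}.\tag{2}$$
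Every finite-dimensional causal linear time-invariant controller has a left coprime representation of this form. Define
$$\Xi=\begin{bmatrix}R_\Theta\\F\end{bmatrix},\qquad G=E\,\Xi^{-1}\begin{bmatrix}0\\Z\end{bmatrix}.$$
The closed loop is *stable*, meaning well posed and internally stable, if $\det\Xi$ has no zeros in $|\lambda|\le1$. Its transfer matrix from $r$ to $y$ is $G$.

Let the tolerance $D$ be a continuous Hermitian matrix function with
$$0<D\le M^*M\quad\text{on }\mathbb T.\tag{3}$$
We say that $(F,Z)$ *matches* $\Theta$ if the closed loop is stable and
$$|Gr-Mr|^2<r^*Dr\qquad\text{for all }\lambda\in\mathbb T,\ r\in\mathbb C^m\setminus\{0\}.\tag{4}$$
For $D=\gamma^2M^*M$, this bounds the relative tracking error: $\|y-y_{\rm m}\|_{\ell_2}\le\gamma\|y_{\rm m}\|_{\ell_2}$ for the response to $r$ from rest. For $D=\gamma^2I$, it says that $\|G-M\|_\infty<\gamma$. Condition (3) asks that the closed loop track better than the zero response does, in every direction and at every frequency.

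When $Z=I$, we call the controller $F$. A *controller structure* is a real linear subspace $\mathcal F\subseteq\mathcal R^{m\times(p+m)}$. Constant matrices give the laws $u=Ky+Lr$ with $L$ invertible, through $F=L^{-1}[\,-K\ \ I\,]$. Other subspaces give fixed-degree controllers, decentralized controllers, and the classical MRC structure with fixed filters [1].

**Definition 1** (Informativity for MRC). The data are *informative for MRC* in a set of controllers if one member of that set matches every $\Theta\in\Sigma$.

The characterization uses three objects. The first is the set of frequency responses allowed by the data:
$$\mathcal W=\{(\lambda,\xi)\mid \lambda\in\mathbb T,\ \xi\in\mathbb C^{p+m}\setminus\{0\},\ R_\Theta(\lambda)\xi=0\text{ for some }\Theta\in\Sigma\}.$$
We always write $y=E\xi$. The second is the function
$$q_\lambda(y,r)=|y-Mr|^2-r^*Dr=|y|^2-2\operatorname{Re}(y^*Mr)+r^*(M^*M-D)r,\tag{5}$$
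which is convex in $r$ by (3). The third is the *index*
$$k(\Theta)=-\operatorname{wn}(C_\Theta),\qquad C_\Theta=\begin{bmatrix}R_\Theta\\M^*E\end{bmatrix},$$
defined when $C_\Theta$ is invertible on $\mathbb T$. Any statement about its value includes that it is defined.

If $p=m$ and $R_\Theta=[\,A\ \ -B\,]$, then $k(\Theta)=\operatorname{wn}(M)-\operatorname{wn}(B)$. In that case, index zero means that the model and the system have the same total number of delays and nonminimum-phase zeros.

**Lemma 3.** The controller $(F,Z)$ matches $\Theta$ if and only if

1. $Z$ is invertible on $\mathbb T$;
2. $q_\lambda(y,Z^{-1}F\xi)<0$ for all $\lambda\in\mathbb T$ and all nonzero $\xi\in\ker R_\Theta(\lambda)$;
3. $k(\Theta)=\operatorname{wn}(Z)$.

Moreover, conditions 1 and 2 imply that $\Xi$ and $C_\Theta$ are invertible on $\mathbb T$, and
$$\operatorname{wn}(\Xi)=\operatorname{wn}(Z)-k(\Theta).\tag{6}$$

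*Proof.* We begin with the last claim. Take a nonzero $\xi\in\ker R_\Theta(\lambda)$ and put $r=Z^{-1}F\xi$. By (3), (5) and condition 2, we have $\operatorname{Re}\big((M^*y)^*r\big)>0$. In particular $M^*y\ne0$, and hence
$$\operatorname{Re}\Big((M^*y)^*\big((1-\tau)r+\tau M^*y\big)\Big)>0\qquad\text{for all }\tau\in[0,1].$$
The square matrix
$$\begin{bmatrix}R_\Theta\\(1-\tau)Z^{-1}F+\tau M^*E\end{bmatrix}$$
therefore has trivial kernel for all $\lambda\in\mathbb T$ and $\tau\in[0,1]$. It equals $\operatorname{diag}(I,Z^{-1})\,\Xi$ at $\tau=0$ and $C_\Theta$ at $\tau=1$. Homotopy invariance gives (6).

(Sufficiency): By (6) and condition 3, $\operatorname{wn}(\Xi)=0$, so the closed loop is stable. For $\lambda\in\mathbb T$ and $r\ne0$, let $\xi=\Xi^{-1}\operatorname{col}(0,Zr)$. This is a nonzero vector of $\ker R_\Theta(\lambda)$ with $Z^{-1}F\xi=r$ and $y=Gr$. Condition 2 gives (4).

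(Necessity): If $Z(\lambda)r=0$ with $\lambda\in\mathbb T$ and $r\ne0$, then $Gr=0$, and (4) contradicts (3). This proves condition 1. Let $\xi\in\ker R_\Theta(\lambda)$ be nonzero. Since $\Xi(\lambda)$ is invertible, $r=Z^{-1}F\xi$ is nonzero and $y=Gr$. Thus (4) gives condition 2. Stability and (6) give condition 3. ∎

**Theorem 1.** Let $\Sigma$ be any nonempty set of systems, let $\mathcal F$ be any controller structure, and assume (3).

(a) A controller $F\in\mathcal F$ matches every $\Theta\in\Sigma$ if and only if $k=0$ on $\Sigma$ and
$$q_\lambda(y,F\xi)<0\qquad\text{for all }(\lambda,\xi)\in\mathcal W.\tag{7}$$
These controllers form a convex set. The data are informative for MRC in $\mathcal F$ if and only if $k=0$ on $\Sigma$ and the convex inequalities (7) have a solution in $\mathcal F$.

(b) If $\Sigma$ is connected, as it is for convex $\mathcal N$, then in (a) it suffices to check $k(\Theta)=0$ for one $\Theta\in\Sigma$.

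(c) Suppose $k(\Theta)=0$ for some $\Theta\in\Sigma$. Then the data are informative in the set of all controllers (2) if and only if they are informative in $\mathcal F=\mathcal R^{m\times(p+m)}$.

*Proof.* (a) Apply Lemma 3 with $Z=I$. The set $\mathcal W$ and the index do not depend on $F$. Each inequality in (7) is convex in $F$, because $F\xi$ is linear in $F$ and $q_\lambda$ is convex in its second argument.

(b) By Lemma 3, (7) implies that $k$ is defined on all of $\Sigma$. It is locally constant, hence constant.

(c) If $(F,Z)$ matches all systems, Lemma 3 gives $\operatorname{wn}(Z)=0$. Then $Z^{-1}$ has entries in $\mathcal R$, and the controller $Z^{-1}F$ has the same closed loops. The converse is immediate. ∎

**Remark 1.** The hypothesis of (c) follows from the classical matching assumption. Indeed, if some controller with $Z=I$ achieves stability and $G=M$ for the true system, then $k(\Theta_{\rm s})=0$ by Lemma 3. This includes the conditions $A_{\rm s}+B_{\rm s}K=A_{\rm m}$, $B_{\rm s}L=B_{\rm m}$ of [11] when $B_{\rm m}$ has $m$ independent columns. By continuity, that controller matches all systems near $\Theta_{\rm s}$, so (7) is feasible when $\Sigma$ is small enough.

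Lemma 3 also describes the other cases. If the index is negative or undefined, no controller matches. If it is positive, $\det Z$ must have exactly $k$ zeros in the disc, and the problem is convex for each such $Z$. We do not optimize over $Z$ in that case.

**Remark 2.** The proof of Lemma 3 does not use the form of $E$. The matched output may be any continuous frequency-dependent linear function of $\xi$. Thus frequency weights and penalties on the input can be included in (4), provided (3) holds for the modified model.

## IV. Optimal MRC as a Linear Regression

Throughout this section, $\Sigma$ is compact and $k=0$ on $\Sigma$. The worst relative tracking error of $F$ is
$$\operatorname{err}(F)=\max_{\Theta\in\Sigma,\ \lambda\in\mathbb T,\ r\ne0}\frac{|Gr-Mr|}{|Mr|},$$
with $\operatorname{err}(F)=\infty$ if some closed loop is not stable. By compactness, $F$ matches all systems with $D=\gamma^2M^*M$ exactly when $\operatorname{err}(F)<\gamma$.

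The columns of $U_\Theta=C_\Theta^{-1}\operatorname{col}(0,I)$ form a basis of $\ker R_\Theta$, and $M^*EU_\Theta=I$. Hence $EU_\Theta$ is injective. The normalized basis
$$V_\Theta=U_\Theta\,(U_\Theta^*E^\top EU_\Theta)^{-1/2}$$
is smooth in $(\Theta,\lambda)$, and $EV_\Theta$ is an isometry. Define
$$J(F)=\max_{(\lambda,\xi)\in\mathcal W}\frac{|y-MF\xi|}{|y|}=\max_{\Theta\in\Sigma,\ \lambda\in\mathbb T}\|(E-MF)V_\Theta\|.\tag{8}$$
This is the worst relative residual in the regression of $y$ on $MF\xi$. It is convex in $F$, involves no closed loop, and satisfies $J(0)=1$.

**Theorem 2.** For $0<\gamma<1$,
$$\operatorname{err}(F)<\gamma\iff J\big((1-\gamma^2)F\big)<\gamma.\tag{9}$$
If $\mathcal F$ has finite dimension $d$, then $J$ attains its minimum $\gamma_\star$ over $\mathcal F$ at some $F_\star$, and the following hold.

(a) If $\gamma_\star<1$, then $F_\star/(1-\gamma_\star^2)$ stabilizes every $\Theta\in\Sigma$ and minimizes $\operatorname{err}$ over $\mathcal F$, with value $\gamma_\star$. If $\gamma_\star=1$, no $F\in\mathcal F$ has $\operatorname{err}(F)<1$.

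(b) There are at most $d+1$ points of $\mathcal W$ such that restricting (8) to them leaves the minimum equal to $\gamma_\star$.

*Proof.* Expanding both sides verifies the Apollonius identity
$$(1-\gamma^2)\big(|y-v|^2-\gamma^2|v|^2\big)=|y-(1-\gamma^2)v|^2-\gamma^2|y|^2.\tag{10}$$
With $v=MF\xi$, Theorem 1(a) and (10) give (9). Minimizing $J$ is a best approximation problem from a finite-dimensional subspace of continuous matrix functions on $\Sigma\times\mathbb T$, so $F_\star$ exists.

(a) Let $\gamma_\star<1$ and $F=F_\star/(1-\gamma_\star^2)$. By (10), $|y-MF\xi|\le\gamma_\star|MF\xi|$ on $\mathcal W$. Since $y\ne0$, we have $MF\xi\ne0$. Thus (7) holds with $D=\gamma^2M^*M$ for every $\gamma\in(\gamma_\star,1)$. Theorem 1 gives stability and $\operatorname{err}(F)\le\gamma_\star$.

For any value of $\gamma_\star$, a controller in $\mathcal F$ with error below $\gamma_\star$ would, by (9), produce an element of $\mathcal F$ with $J<\gamma_\star$. This is impossible.

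(b) The function $J$ is the maximum of the convex, jointly continuous functions $|y-MF\xi|$ over the compact set $\{(\lambda,\xi)\in\mathcal W:|y|=1\}$. Hence $\partial J(F_\star)$ is the convex hull of the subgradients of the active functions [21, Sec. D.4.4]. It contains zero. By Carathéodory's theorem, $d+1$ active functions suffice to represent zero, and $F_\star$ minimizes their maximum as well. ∎

The regression therefore finds the optimal feedback exactly. Only its feedforward gain needs correcting, by the factor $1-\gamma_\star^2$. By (b), any failure of informativity at a level $\gamma<1$ is witnessed by at most $d+1$ consistent systems, each at one frequency.

The condition can also be written as a robust linear matrix inequality (LMI) whose unknowns depend on neither the system nor the frequency.

**Corollary 1.** Let $0<\gamma<1$ and $D=\gamma^2M^*M$. The data are informative for MRC in $\mathcal F$ if and only if there exist $F\in\mathcal F$ and $\mu\ge0$ such that
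$$\begin{bmatrix}\gamma^2E^\top E+\mu R_\Theta^*R_\Theta&(E-MF)^*\\E-MF&I\end{bmatrix}>0\qquad\text{for all }\Theta\in\Sigma,\ \lambda\in\mathbb T.\tag{11}$$
In that case $F/(1-\gamma^2)$ matches every consistent system.

*Proof.* Let $P=\gamma^2E^\top E-(E-MF)^*(E-MF)$. Then (11) says that $P+\mu R_\Theta^*R_\Theta>0$, while $J(F)<\gamma$ says that $\xi^*P\xi>0$ on $\mathcal W$. The first implies the second.

Conversely, suppose no $\mu$ works. Then there are $\Theta_j$, $\lambda_j$ and unit vectors $\xi_j$ with
$$\xi_j^*P(\lambda_j)\xi_j+j\,|R_{\Theta_j}(\lambda_j)\xi_j|^2\le0.$$
A limit point gives $(\lambda,\xi)\in\mathcal W$ with $\xi^*P\xi\le0$, so $J(F)\ge\gamma$. Now apply (9). ∎

Let $\gamma_n$ be the minimum of $J$ over polynomial matrices of degree at most $n$, and let $\gamma_\infty$ be its infimum over $\mathcal R^{m\times(p+m)}$. By (9) and Theorem 1(c), if any controller (2) has error below one, then $\gamma_\infty$ is the infimal error over all such controllers.

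**Theorem 3.** If $\Sigma$ has nonempty interior, there is a constant $c$, depending only on $\Sigma$ and $M$, such that $\gamma_n\le\gamma_\infty+c/n$ for all $n\ge1$.

*Proof.* We first bound the relevant controllers. Fix $\lambda\in\mathbb T$, and let a constant complex matrix $X$ satisfy $XU_\Theta(\lambda)=0$ for all $\Theta\in\Sigma$. Differentiating at an interior point in a real direction $\Omega$ gives
$$XC_\Theta^{-1}\operatorname{col}(I,0)\,\Omega\,\Psi U_\Theta=0.$$
Since $\Omega$ is arbitrary and $\Psi U_\Theta\ne0$, we get $XC_\Theta^{-1}\operatorname{col}(I,0)=0$. Also $XC_\Theta^{-1}\operatorname{col}(0,I)=XU_\Theta=0$, so $X=0$.

As $M$ is injective, compactness now gives $c_1>0$ with $\max_\Theta\|MXV_\Theta\|\ge c_1\|X\|$ for all $X$ and $\lambda$. Thus $J(F)\le1$ implies $\|F(\lambda)\|\le2/c_1$ on $\mathbb T$.

The function
$$j(\lambda,X)=\max_{\Theta\in\Sigma}\|(E-M(\lambda)X)V_\Theta(\lambda)\|$$
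is convex in $X$. For $\|X\|\le2/c_1$ it is Lipschitz in $\lambda$, with a constant $c_2$ independent of $X$.

Let $h_n$ be the Jackson kernel [22, Ch. 7]. It is an even, nonnegative trigonometric polynomial of degree at most $n$, with $\int_{-\pi}^\pi h_n=1$ and $\int_{-\pi}^\pi|t|h_n(t)\,dt\le c_3/n$ for an absolute constant $c_3$. For $F$ with $J(F)\le1$, put
$$F_n(\lambda)=\int_{-\pi}^{\pi}h_n(t)F(\lambda e^{it})\,dt.$$
This is a real polynomial matrix of degree at most $n$. By convexity,
$$j(\lambda,F_n(\lambda))\le\int_{-\pi}^{\pi}h_n(t)\Big(j\big(\lambda e^{it},F(\lambda e^{it})\big)+c_2|t|\Big)dt\le J(F)+\frac{c_2c_3}{n}.$$
Take the maximum over $\lambda$ and the infimum over $F$. ∎

## V. Computation from Noisy Data

### A. Conditions on the data

We now use the QMI noise model of [11], [23]:
$$\mathcal N=\big\{W\ \big|\ [\,I\ \ W\,]\,\Phi\,[\,I\ \ W\,]^\top\ge0\big\},$$
where $\Phi$ is symmetric, $\Phi_{22}\le0$ and $\ker\Phi_{22}\subseteq\ker\Phi_{12}$. Define
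$$N=\begin{bmatrix}I&Y\\0&-H\end{bmatrix}\Phi\begin{bmatrix}I&Y\\0&-H\end{bmatrix}^\top,$$
$$S=-N_{22},\qquad \hat\Theta=N_{12}S^\dagger,\qquad Q=N_{11}+N_{12}S^\dagger N_{21}.$$
Then $S\ge0$ and $\ker S\subseteq\ker N_{12}$. Completing the square, as in [23], gives
$$\Sigma=\{\Theta\mid(\Theta-\hat\Theta)S(\Theta-\hat\Theta)^\top\le Q\},$$
where $Q\ge0$ because $\Sigma$ is nonempty.

For a complex vector $v$, write $\langle v\rangle=[\,\operatorname{Re}v\ \ \operatorname{Im}v\,]$. As in the theory of the real stability radius [24], this notation accounts for the fact that $\Theta$ is real.

**Theorem 4.** Assume (3). The data are informative for MRC in $\mathcal F$ if and only if $S>0$, $k(\hat\Theta)=0$, and some $F\in\mathcal F$ satisfies $q_\lambda(y,F\xi)<0$ for all $\lambda\in\mathbb T$ and all $\xi\ne0$ such that
$$QQ^\dagger e=e,\qquad \langle e\rangle^\top Q^\dagger\langle e\rangle\le\langle\varphi\rangle^\top S^{-1}\langle\varphi\rangle,\tag{12}$$
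where $e=R_{\hat\Theta}(\lambda)\xi$ and $\varphi=\Psi(\lambda)\xi$.

*Proof.* We first show that informativity forces $S>0$. Let $F$ match all systems and let $Sv=0$ with $v$ real. Then $\hat\Theta+\eta v^\top\in\Sigma$ for all $\eta\in\mathbb R^p$. Let $\Xi$ and $G$ belong to $\hat\Theta$, and write $v^\top\Psi\Xi^{-1}=[\,g_1\ \ g_2\,]$, where $g_1$ has $p$ columns.

The closed-loop determinant for $\hat\Theta+\eta v^\top$ is $(1-g_1\eta)\det\Xi$. If $g_1(\lambda)\ne0$ at a real $\lambda\in[-1,1]$, some real $\eta$ makes it vanish there. Hence $g_1\equiv0$, and the perturbed transfer matrix is
$$G+E\,\Xi^{-1}\operatorname{col}(\eta,0)\,g_2.$$
By (4), this is bounded on $\mathbb T$ uniformly in $\eta$, so its second term vanishes identically. Since $E\,\Xi^{-1}\operatorname{col}(\eta,0)$ equals $\eta$ at $\lambda=0$, we get $g_2\equiv0$. Thus $v^\top\Psi\equiv0$ and $v=0$.

Now let $S>0$. Then $\Sigma$ consists of the matrices $\hat\Theta+Q^{1/2}\Delta S^{-1/2}$ with $\Delta$ real and $\|\Delta\|\le1$. Thus $(\lambda,\xi)\in\mathcal W$ exactly when $\xi\neq0$ and
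$$\langle e\rangle=Q^{1/2}\Delta S^{-1/2}\langle\varphi\rangle$$
for such a $\Delta$. This equation implies (12).

Conversely, assume (12), and put $X_1=S^{-1/2}\langle\varphi\rangle$ and $X_2=(Q^\dagger)^{1/2}\langle e\rangle$. Since $X_2^\top X_2\le X_1^\top X_1$, the matrix $\Delta=X_2X_1^\dagger$ is a real contraction with $\Delta X_1=X_2$, and it solves the equation. So (12) describes $\mathcal W$. Theorem 1(a) and (b) complete the proof. ∎

**Remark 3.** If $Q>0$, one may replace $R_\Theta^*R_\Theta$ in (11) by $R_{\hat\Theta}^*Q^{-1}R_{\hat\Theta}-\Psi^*S^{-1}\Psi$. Taking traces in (12) shows that this form is nonpositive on $\mathcal W$, so the resulting inequality implies $J(F)<\gamma$. For finite-dimensional $\mathcal F$, the Kalman–Yakubovich–Popov lemma turns it into a single LMI. That LMI is only a sufficient condition. The next result solves the exact problem.

### B. A polynomial-time design

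Let $F_\theta=\sum_{i=1}^d\theta_iF_i$ parametrize $\mathcal F$. Assume that the data, $\Phi$, and the numerator and denominator coefficients of $M,F_1,\dots,F_d$ are rational. Together they form the input.

**Theorem 5.** One can decide in polynomial time whether $S>0$ and $k=0$ on $\Sigma$. Suppose this holds, and define the scale factor
$$\kappa=2+\max_i\max_{(\lambda,\xi)\in\mathcal W}\frac{|MF_i\xi|}{|y|}.$$
Given rational $\rho\ge1$ and $\varepsilon\in(0,1)$, one can compute rational $\theta$ and $\hat\gamma$ with
$$J(F_\theta)<\hat\gamma\le\min_{|\theta'|\le\rho}J(F_{\theta'})+\varepsilon.$$
The time is polynomial in $\log\kappa$ and the bit sizes of the input, $\rho$ and $\varepsilon$. If $\hat\gamma<1$, then $F_\theta/(1-\hat\gamma^2)$ stabilizes every consistent system and has error below $\hat\gamma$.

*Proof.* Testing $S>0$ is linear algebra, so assume it holds. We claim that the following question is decidable in polynomial time.

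> Given polynomial matrices $P_1,P_2$ with rational coefficients, is there $(\lambda,\xi)\in\mathcal W$ with $|P_1(\lambda)\xi|\ge|P_2(\lambda)\xi|$?

Let $n\ge\ell$ bound their degrees. Introduce complex vectors $\xi_0,\dots,\xi_n$, and set
$$\psi_-=\operatorname{col}(\xi_0,\dots,\xi_{n-1}),\qquad\psi_+=\operatorname{col}(\xi_1,\dots,\xi_n).$$
By the equality case of the Cauchy–Schwarz inequality, the equations
$$|\psi_-|^2=|\psi_+|^2=|\psi_-^*\psi_+|^2=1\tag{13}$$
hold exactly when $\xi_i=\lambda^i\xi_0$ for some $\lambda\in\mathbb T$ and $|\xi_0|^2=1/n$. This eliminates the frequency: $e$, $\varphi$, $P_1\xi_0$ and $P_2\xi_0$ become fixed linear functions of $\xi_0,\dots,\xi_n$. The normalization is harmless, since the question is homogeneous in $\xi$.

The question now involves only nine real quadratic forms:

- four in (13), namely the two squared norms and the real and imaginary parts of $\psi_-^*\psi_+$;
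- the form $|(I-QQ^\dagger)e|^2$;
- the three entries of the symmetric $2\times2$ difference in (12);
- the form $|P_1\xi_0|^2-|P_2\xi_0|^2$.

A symmetric $2\times2$ matrix is positive semidefinite exactly when its trace and determinant are nonnegative. Replace these two inequalities and the inequality in the question by equations, using squares of three slack variables. Summing the squares of all residuals gives a polynomial of degree four in twelve quadratic forms. Lemma 1 proves the claim.

The index is defined on $\Sigma$ exactly when $M^*y\ne0$ on $\mathcal W$. On $\mathbb T$ we have $M(\lambda)^*=M(1/\lambda)^\top$, so after clearing denominators the claim decides this, with $P_1=0$. If the index is defined, it is constant on the convex set $\Sigma$. Its value at $\hat\Theta$ is found by counting the zeros and poles of a rational function in the disc, which takes polynomial time.

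Let $\delta$ be the product of the given denominators. The claim, with $P_1=\delta(E-MF_\theta)$ and $P_2=\gamma\delta E$, decides whether $J(F_\theta)\ge\gamma$. Since $J(F_\theta)\le1+\kappa\sum_i|\theta_i|$, doubling and bisection evaluate $J(F_\theta)$ to any accuracy within the stated time. Apply Lemma 2 with accuracy $\varepsilon/2$, and evaluate $J$ once more to obtain $\hat\gamma$. The last assertion is (9). ∎

### C. Sharpness of the threshold

The reduction below is in the spirit of [2]. It shows that (3) cannot be relaxed by any constant factor.

**Theorem 6.** Fix $\gamma>1$ and let $D=\gamma^2M^*M$. Deciding informativity for MRC in a given subspace $\mathcal F$ of constant matrices is NP-hard. This holds even if $M=\lambda I$ and the data are noiseless and identify a single system of index zero.

*Proof.* We reduce from PARTITION: given positive integers $a_1,\dots,a_s$, are there signs $c_i$ with $\sum_ia_ic_i=0$? Put $\alpha=2\sum_ia_i$. For $c\in\mathbb R^s$, define a constant matrix $A$ and a linear function $K(c)$ by
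$$A+K(c)=\operatorname{diag}\Big(A_1,\dots,A_s,\ 2\sum_ia_ic_i\Big),\qquad A_i=\begin{bmatrix}0&\alpha(1-c_i)\\1+c_i&0\end{bmatrix}.$$
The system is $y(t+1)=Ay(t)+u(t)$, which has index zero. Choose inputs that produce the outputs $0,e_1,0,e_2,\dots,e_{2s+1},0$, where the $e_i$ are the unit vectors. These data identify the system. Let
$$\mathcal F=\{[\,-K(c)\ \ \beta I\,]\mid c\in\mathbb R^s,\ \beta\in\mathbb R\}.$$

If the data are informative, then $A+K(c)$ is Schur for some $c$. This gives $\alpha|1-c_i^2|<1$, and hence $\big||c_i|-1\big|<1/\alpha$. It also gives $|\sum_ia_ic_i|<1/2$. The integer $\sum_ia_i\operatorname{sgn}(c_i)$ therefore has modulus below one, so it is zero.

Conversely, suppose signs $c_i$ solve the instance. Then $A+K(c)$ is nilpotent, so $F=\beta[\,-K(c)\ \ I\,]$ is stabilizing for every $\beta\ne0$. As $\beta\to\infty$, $G\to0$ uniformly on $\mathbb T$ and the relative error tends to one. It is below $\gamma$ for large $\beta$. ∎

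## VI. Numerical Example

We revisit Example 2 of [11]. The system is $y(t+1)=ay(t)+bu(t)+w(t)$, the model is $M=\lambda/(1-0.9\lambda)$, and the noise energy is at most $0.1$. The data are
$$y:\ 0,1,0,-1,0,1,0,-1,0,1,\qquad u:\ 1,-1,-1,1,1,-1,-1,1,1.$$
The consistent systems form the ellipse
$$4(a-1)^2-8(a-1)(b-1)+9(b-1)^2\le0.1.$$
On it $b>0$, so the index is zero.

For any gain $K$, the pole $a+bK$ ranges over an interval of half-width
$$\sqrt{(9+8K+4K^2)/200}\ \ge\ 0.158.$$
The conditions of [11, Thm. 4] require all these poles to lie within $0.1$ of $0.9$. They are therefore infeasible for every choice of tolerances. The certainty-equivalent gain $K=-0.1$ destabilizes some consistent systems.

Now take $F=[\,f_1\ \ f_2\,]$. On $\mathcal W$,
$$\frac{MF\xi}{y}=\frac{f_1\lambda+f_2(1-a\lambda)/b}{1-0.9\lambda}.$$
This maps $\mathbb T$ to a circle centered on the real axis, so the maximum in (8) occurs at $\lambda=\pm1$. Over the ellipse, $(1-a)/b$ ranges over $[\sigma_-,\sigma_+]$ and $(1+a)/b$ over $[2+\sigma_-,2+\sigma_+]$, where $\sigma_\pm=(2\pm\sqrt{445})/98$. Minimizing $J$ is thus the linear program of minimizing $\gamma$ subject to
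$$|1-10(f_1+f_2\sigma_\pm)|\le\gamma,\qquad\Big|1-\frac{f_2(2+\sigma_\pm)-f_1}{1.9}\Big|\le\gamma.$$
Three constraints are active at the solution, in agreement with Theorem 2(b):
$$\gamma_\star=\frac{5(\sigma_+-\sigma_-)}{5(\sigma_+-\sigma_-)+1+\sigma_-}\approx0.728,\qquad f_1\approx0.0931,\qquad f_2\approx0.3381.$$
Rescaling gives $u\approx-0.275\,y+1.391\,r$. By Theorem 2, this is the static controller with the smallest worst-case relative tracking error. Its closed-loop poles lie between $0.53$ and $0.92$ for all consistent systems, although no stability constraint was imposed.

## VII. Conclusions

When the tolerated error does not exceed the response of the reference model, robust MRC is a convex problem for every set of systems and every linear controller structure. An index settles stability, and a minimax regression gives the optimal controller. This yields necessary and sufficient conditions for MRC from noisy input-output data, with a polynomial-time design for QMI noise. Larger relative tolerances lead to an NP-hard problem.

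Open questions include the optimal choice of $Z$ when the index is positive, the case of fewer references than inputs, and efficient exact algorithms for per-sample noise bounds.

## References

[1] P. Ioannou and B. Fidan, *Adaptive Control Tutorial*. SIAM, 2006.

[2] V. Blondel and J. N. Tsitsiklis, "NP-hardness of some linear control design problems," *SIAM J. Control Optim.*, vol. 35, 1997.

[3] M. C. Campi, A. Lecchini, and S. M. Savaresi, "Virtual reference feedback tuning: a direct method for the design of feedback controllers," *Automatica*, vol. 38, 2002.

[4] K. van Heusden, A. Karimi, and D. Bonvin, "Data-driven model reference control with asymptotically guaranteed stability," *Int. J. Adapt. Control Signal Process.*, vol. 25, 2011.

[5] W. D'Amico and M. Farina, "Virtual reference feedback tuning for linear discrete-time systems with robust stability guarantees based on set membership," arXiv:2203.00088.

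[6] A. Karimi and C. Kammer, "A data-driven approach to robust control of multivariable systems by convex optimization," *Automatica*, vol. 85, 2017.

[7] L. M. Spin et al., "Iteratively convex frequency data-driven synthesis of structured MIMO controllers," arXiv:2610.19756.

[8] J. Elso, M. Gil-Martínez, and M. García-Sanz, "Quantitative feedback control for multivariable model matching and disturbance rejection," *Int. J. Robust Nonlinear Control*, vol. 27, 2017.

[9] A. Rantzer and A. Megretski, "A convex parameterization of robustly stabilizing controllers," *IEEE Trans. Autom. Control*, vol. 39, 1994.

[10] H. J. van Waarde, J. Eising, H. L. Trentelman, and M. K. Camlibel, "Data informativity: a new perspective on data-driven analysis and control," *IEEE Trans. Autom. Control*, vol. 65, 2020.

[11] J. Wang, S. Baldi, and H. J. van Waarde, "Necessary and sufficient conditions for data-driven model reference control," arXiv:2310.11159.

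[12] J. Wang, S. Baldi, and H. J. van Waarde, "Bridging model reference adaptive control and data informativity," arXiv:2502.21091.

[13] J. Wang, S. Baldi, and H. J. van Waarde, "Data-driven robust model reference adaptive control with parameter convergence," arXiv:2606.07911.

[14] H. J. van Waarde, J. Eising, M. K. Camlibel, and H. L. Trentelman, "A behavioral approach to data-driven control with noisy input-output data," arXiv:2206.08408.

[15] H. Huang, M. K. Camlibel, and H. J. van Waarde, "A new noise model for data-driven control: generalized Frobenius norm bounds," arXiv:2606.28557.

[16] M. G. Safonov and T.-C. Tsao, "The unfalsified control concept and learning," *IEEE Trans. Autom. Control*, vol. 42, 1997.

[17] B. R. Woodley, J. P. How, and R. L. Kosut, "Direct unfalsified controller design: solution via convex optimization," in *Proc. American Control Conf.*, 1999.

[18] F. B. Cabral and M. G. Safonov, "Unfalsified model reference adaptive control using the ellipsoid algorithm," *Int. J. Adapt. Control Signal Process.*, vol. 18, 2004.

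[19] D. Grigoriev and D. V. Pasechnik, "Polynomial-time computing over quadratic maps I: sampling in real algebraic sets," *Comput. Complexity*, vol. 14, 2005.

[20] M. Grötschel, L. Lovász, and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[21] J.-B. Hiriart-Urruty and C. Lemaréchal, *Fundamentals of Convex Analysis*. Springer, 2001.

[22] R. A. DeVore and G. G. Lorentz, *Constructive Approximation*. Springer, 1993.

[23] H. J. van Waarde, M. K. Camlibel, J. Eising, and H. L. Trentelman, "Quadratic matrix inequalities with applications to data-based control," *SIAM J. Control Optim.*, vol. 61, 2023.

[24] L. Qiu, B. Bernhardsson, A. Rantzer, E. J. Davison, P. M. Young, and J. C. Doyle, "A formula for computation of the real stability radius," *Automatica*, vol. 31, 1995.
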